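\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\mathchardef\mhyphen="2D
\newcommand{\hy}{\mhyphen}
\newcommand{\un}{\underline}
\newcommand{\xto}{\xrightarrow}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\N}{\mathbb N}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\U}{\mathcal U_{\mathrm{loc}}}
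\newcommand{\Mot}{\operatorname{Mot}^{\mathrm{loc}}}
\newcommand{\Catd}{\operatorname{Cat}^{\mathrm{dual}}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Fiber}{\operatorname{Fiber}}
\newcommand{\Calk}{\operatorname{Calk}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\id}{\operatorname{id}}

\title[Rigidity of localizing motives: a short proof]{A short proof of the rigidity of the category of localizing motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

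\begin{abstract}
In this paper we give a short proof of Efimov's rigidity theorem in its full generality: for a rigid $\bE_1$-monoidal category $\cE$ the category of localizing motives $\Mot_{\cE}$ is dualizable with dual $\Mot_{\cE^{mop}},$ and it is rigid if $\cE$ is $\bE_2$-monoidal. The base is not assumed to be compactly generated.

The main point is to approximate an algebra in $\cE$ by compact algebras in $\Ind(\cE^{\omega_1}).$ These are smooth, so the required trace-class witnesses can be written down as bimodules. No theory of nuclear categories or of dualizable internal $\Hom$ is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Blumberg, Gepner and Tabuada \cite{BGT13} constructed the universal finitary localizing invariant
\begin{equation*}
\U:\operatorname{Cat}^{\mathrm{perf}}\to\Mot
\end{equation*}
and showed that the unit object of its target corepresents non-connective $K$-theory. The same construction, applied to dualizable modules over a rigid monoidal category $\cE,$ gives a presentable stable category $\Mot_{\cE},$ with $\Mot_{\Sp}=\Mot.$ The basic structural result about these categories is due to Efimov.

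\begin{theo}[{\cite[Theorems 0.1 and 0.3]{E25b}}]\label{th:intro}
If $\cE$ is a rigid symmetric monoidal category, then so is $\Mot_{\cE}.$ In particular, $\Mot$ is rigid.
\end{theo}

The full statement \cite[Theorem 3.1]{E25b} only asks $\cE$ to be $\bE_2$-monoidal, and for an $\bE_1$-monoidal base it gives a duality between $\Mot_{\cE}$ and $\Mot_{\cE^{mop}}.$ We prove this full statement as Theorem \ref{th:main}. The theorem has been applied since, for example in \cite{HR26,Ram26}, but we know of no proof other than Efimov's.

Both proofs show that $\Mot_{\cE}$ is generated by sequential colimits along trace-class functors. Both start from the same short exact sequence
\begin{equation}\label{eq:resolution}
0\to\cK\to\cB\to\Mod\hy A\to 0,
\end{equation}
where $A$ is an algebra in $\cE$ and $\cB$ has a semi-orthogonal decomposition into countably many copies of $\cE.$ The difficult part of \cite{E25b} is to show that $\cB$ and $\cK$ are nuclear. For this one introduces absolute nuclearity and studies its behavior under semi-orthogonal decompositions and under passage to submodules. This rests on \cite[Lemma 3.8]{E25b}, whose proof builds a category enriched over ind-bimodules and compares several $\bE_1$-coalgebras of ind-bimodules. The argument also uses the internal $\Hom$ of dualizable categories, and the theorem that relatively compactly generated $\cE$-modules form a compactly assembled category \cite[Theorem 1.14]{E25a}.

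We replace all of this with two observations. Call a module over an algebra $R$ in $\cE$ pseudo-perfect if its underlying object is compact in $\cE.$

The first observation is that $\cB$ and $\cK$ are filtered unions of categories $\Mod\hy R$ for which $R\hy\Mod$ is generated by pseudo-perfect modules. This is read off from a finite filtration (Proposition \ref{prop:generators}).

The second is that every such $R$ is a filtered colimit of algebras along eventually trace-class maps (Proposition \ref{prop:key}). In general $\cE$ has too few compact algebras to approximate $R.$ However, $\cE$ is a monoidal retract of the compactly generated category $\cV=\Ind(\cE^{\omega_1}),$ and in $\cV$ the algebra $R$ is a filtered colimit of compact algebras $B.$ We construct the ``dual'' category required by the trace-class condition inside the category of $B$-modules in $\cV.$ The witness is then $R$ itself, considered as a $B\hy R$-bimodule. It is compact because $B$ is smooth, and it lies in the right subcategory because of the assumption on $R.$ The category $\cV$ need not be rigid, but this does no harm, since we only tensor categories over $\cE.$

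The passage from generation to duality is also shortened. Instead of constructing a coevaluation as in \cite[Theorem 2.1]{E25b}, we check with the Yoneda lemma that the $K$-theory pairing is perfect.

Several ingredients are taken from earlier work. The overall strategy and the sequence \eqref{eq:resolution} are Efimov's \cite[Proposition 3.13]{E25b}; we rephrase the latter using filtered objects. So is the principle that a functor from a smooth category to a proper one is trace-class \cite[Proposition 3.16]{E25b}, which is the model for Proposition \ref{prop:key}. The category $\Ind(\cE^{\omega_1})$ appears throughout \cite{E25a,E25b}; what is new here is its use as the home of the approximating algebras and of their duals. Smoothness of compact algebras and the term ``pseudo-perfect'' come from To\"en and Vaqui\'e \cite{TV07}. Trace-class maps are taken from Clausen and Scholze \cite{CS20}, and the rigidity criterion is Ramzi's \cite{Ram24}. No result of \cite{E25b} is used in our proofs. References to that paper follow its arXiv numbering, in which the introduction is Section 0.

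The paper is organized as follows. Section \ref{sec:prelim} lists the standard facts that we use. Section \ref{sec:formal} contains the formal arguments which derive duality and rigidity from generation by trace-class colimits. In Section \ref{sec:main} we prove this generation statement and deduce the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}

Categories are $\infty$-categories in the sense of \cite{Lur09,Lur17}, monoidal means $\bE_1$-monoidal, and algebras are $\bE_1$-algebras. We write $\Hom$ for mapping spectra and $\Nat$ for spectra of natural transformations. A functor between presentable stable categories is \emph{continuous} if it preserves colimits, and \emph{strongly continuous} if in addition its right adjoint does. Unless we say otherwise, ``generated'' means generated as a localizing subcategory. Submodules are assumed to be localizing.

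Let $\Catd_{\st}$ be the symmetric monoidal category of dualizable categories and strongly continuous functors. Its colimits and tensor products are computed in $\Pr^L_{\st}.$ A morphism $x\to y$ is \emph{compact} if for every map $y\to\varinjlim_i z_i$ to a filtered colimit, the composition $x\to\varinjlim_i z_i$ factors through some $z_i.$ A presentable stable category is dualizable if and only if it is generated by sequential colimits along compact morphisms. See \cite[Section 1]{E24} for these facts.

For a presentable stable monoidal category $\cE$ we denote by $\cE^{mop}$ the same category with reversed multiplication. For $A\in\Alg(\cE),$ the right $A$-modules form a left $\cE$-module $\Mod\hy A,$ and the left $A$-modules form a right $\cE$-module $A\hy\Mod.$ The assignment $A\mapsto\Mod\hy A$ commutes with filtered colimits. For a right $\cE$-module $\cL,$ the category $\cL\otimes_{\cE}\Mod\hy A$ is the category of right $A$-modules in $\cL$ \cite[Corollary 4.8.5.13, Theorem 4.8.4.6]{Lur17}. For an object $x$ of a left $\cE$-module, $\un{\Hom}(x,-)$ is the right adjoint of $a\mapsto a\otimes x.$

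\subsection{Rigid categories and their modules}

A presentable stable monoidal category $\cE$ is \emph{rigid} if its unit is compact and the multiplication $\cE\otimes\cE\to\cE$ has a continuous $\cE\hy\cE$-linear right adjoint. From now on $\cE$ is rigid. Then $\cE^{mop}$ and $\cE\otimes\cE^{mop}$ are rigid too, so the following standard facts also apply to right modules and bimodules. See \cite[Chapter 1, Section 9]{GR17} and \cite[Section 1]{E25a}.

\begin{enumerate}[label=(R\arabic*),ref=(R\arabic*)]
\item\label{R1} The category $\cE$ is dualizable. For a presentable stable $\cE$-module $\cC$ the action $\cE\otimes\cC\to\cC$ is strongly continuous, and $\cC$ is dualizable over $\cE$ if and only if it is dualizable as a category. A continuous lax or oplax $\cE$-linear functor is $\cE$-linear. Thus the category $\Catd_{\cE}$ of dualizable left $\cE$-modules is the category of left $\cE$-modules in $\Catd_{\st}.$

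\item\label{R2} If $x\in\cC$ is compact, then $\un{\Hom}(x,-)$ is continuous and $\cE$-linear, and the submodule $\la x\ra$ generated by $x$ is $\Mod\hy\un{\End}(x).$ For a set $S$ of compact objects, the submodule $\la S\ra$ is the filtered colimit of the $\la x_1\oplus\dots\oplus x_n\ra$ with $x_i\in S.$ It is dualizable, and its inclusion into $\cC$ is strongly continuous. A continuous $\cE$-linear functor out of $\la S\ra$ is strongly continuous if it sends $S$ to compact objects.

\item\label{R3} A short exact sequence in $\Catd_{\cE}$ consists of a fully faithful morphism and its cofiber. Such sequences are preserved by relative tensor products with dualizable modules. Every $\cC\in\Catd_{\cE}$ fits into a short exact sequence
\begin{equation*}
0\to\cC\to\Ind(\cC^{\omega_1})\to\Calk_{\omega_1}(\cC)\to0
\end{equation*}
in $\Catd_{\cE},$ whose last two terms are compactly generated.
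\end{enumerate}

Put $\cV=\Ind(\cE^{\omega_1}).$ By rigidity $\cE^{\omega_1}$ is a monoidal subcategory of $\cE.$ Hence $\cV$ is a compactly generated monoidal category in which the unit and the tensor products of compact objects are compact. The colimit functor $q:\cV\to\cE$ is continuous and monoidal. Since $\cE$ is dualizable, $q$ has a fully faithful left adjoint $j:\cE\to\cV,$ usually denoted by $\hat{\mathcal Y}.$ It preserves compact objects, because $q$ is continuous. The next lemma is well known.

\begin{lemma}\label{lem:monoidal}
The oplax monoidal functor $j$ is monoidal. In particular, $j$ and $q$ induce an adjunction between $\Alg(\cE)$ and $\Alg(\cV),$ with $qj\cong\id.$
\end{lemma}

\begin{proof}
We have $j(1)=1,$ since $1$ is compact. The category $\cE$ is generated by objects $x=\varinjlim_n x_n$ with $x_n\in\cE^{\omega_1}$ and compact transition maps, and for these $j(x)$ is the ind-object $(x_n)_n.$ A tensor product of two compact morphisms is compact, because the multiplication is strongly continuous. Hence $j(x\otimes y)\to j(x)\otimes j(y)$ is an isomorphism for two such generators, and therefore for all $x$ and $y.$
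\end{proof}

\subsection{Localizing motives}

A finitary localizing invariant on $\Catd_{\cE}$ is a functor to a presentable stable category which preserves the zero object and filtered colimits, and sends short exact sequences to cofiber sequences. The universal one is denoted by $\U:\Catd_{\cE}\to\Mot_{\cE}.$ Its image generates $\Mot_{\cE}.$ By \cite[Theorem 9.8]{BGT13} and \cite[Theorem 4.10]{E24}, the unit $1=\U(\Sp)$ is compact in $\Mot,$ and
\begin{equation*}
\Hom(1,\U(\cC))\cong K^{\cont}(\cC),\quad \cC\in\Catd_{\st}.
\end{equation*}
Induction and restriction along $\Sp\to\cE$ preserve short exact sequences and filtered colimits. They therefore induce an adjoint pair of continuous functors on motives, so $\U(\cE)$ is compact in $\Mot_{\cE}.$

By \ref{R3} and the universal property, relative tensor products of modules and bimodules descend to motives, together with their associativity and unit constraints. They are continuous in each variable. In particular, for $X\in\Mot_{\cE}$ and $Y\in\Mot_{\cE^{mop}}$ we have the objects
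\begin{equation*}
X\otimes Y\in\Mot_{\cE\otimes\cE^{mop}},\qquad Y\otimes_{\cE}X\in\Mot.
\end{equation*}
If $\cE$ is $\bE_2$-monoidal, then $\Catd_{\cE},$ $\Mot_{\cE}$ and $\U$ are monoidal.

\subsection{Trace-class morphisms}

A morphism $f:x\to x'$ in a monoidal category is \emph{right trace-class} if there are an object $y$ and maps $e:x\otimes y\to1,$ $c:1\to y\otimes x'$ such that $f\simeq(e\otimes x')\circ(x\otimes c).$ \emph{Left trace-class} morphisms are defined by reversing the multiplication. We use the same pattern for modules.

\begin{defi}\label{def:trace}
A morphism $F:\cC\to\cC'$ in $\Catd_{\cE}$ is trace-class over $\cE$ if there are a dualizable right $\cE$-module $\cD,$ a strongly continuous $\cE\hy\cE$-linear functor $e:\cC\otimes\cD\to\cE$ and a compact object $c\in\cD\otimes_{\cE}\cC'$ such that $F$ is isomorphic, as an $\cE$-linear functor, to the composition
\begin{equation*}
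\cC\xto{\id\boxtimes c}\cC\otimes\cD\otimes_{\cE}\cC'\xto{e\otimes\id}\cC'.
\end{equation*}
A morphism $X\to X'$ in $\Mot_{\cE}$ is trace-class over $\cE$ if it is obtained in the same way from $Y\in\Mot_{\cE^{mop}},$ $e:X\otimes Y\to\U(\cE)$ and $c:1\to Y\otimes_{\cE}X'.$ An object of $\Mot_{\cE}$ is basic nuclear if it is a sequential colimit along such morphisms.
\end{defi}

Trace-class morphisms are stable under composition with arbitrary morphisms on either side, and they are preserved by $\U.$ Replacing $\cE$ with $\cE^{mop}$ gives the corresponding notions for right modules.

\section{Duality and rigidity from trace-class morphisms}\label{sec:formal}

The arguments in this section are formal. The first one reduces duality to a generation statement.

\begin{prop}\label{prop:duality}
Suppose that $\cM=\Mot_{\cE}$ and $\cN=\Mot_{\cE^{mop}}$ are generated by basic nuclear objects. Then $\cM$ is dualizable, and the functor
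\begin{equation*}
\Phi:\cN\to\Fun^L(\cM,\Sp),\qquad \Phi Y=\Hom(1,Y\otimes_{\cE}-),
\end{equation*}
is an equivalence.
\end{prop}

\begin{proof}
Put $\la Y,X\ra=\Hom(1,Y\otimes_{\cE}X).$ This is continuous in both variables, so $\Phi$ is well defined and continuous. By the Yoneda lemma, a point $w$ of $\la W,X\ra$ gives a transformation $w_*:\Hom(X,-)\to\Phi W.$ Contraction with a map $e:X\otimes Y\to\U(\cE)$ gives transformations
\begin{equation*}
\alpha:\la Y,-\ra\to\Hom_{\cM}(X,-),\qquad\beta:\la -,X\ra\to\Hom_{\cN}(Y,-).
\end{equation*}
They satisfy
\begin{equation}\label{eq:interchange}
\Phi(\beta(w))\simeq w_*\circ\alpha.
\end{equation}
Indeed, both sides are obtained by applying $\Hom(1,-)$ to the following composition, natural in $Z\in\cM$:
\begin{equation*}
Y\otimes_{\cE}Z\xto{w\otimes\id}W\otimes_{\cE}X\otimes Y\otimes_{\cE}Z\xto{\id\otimes e\otimes\id}W\otimes_{\cE}Z.
\end{equation*}

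Let $f:X\to X'$ be trace-class in $\cM,$ with data $(Y,e,c).$ Then $f=\alpha(c),$ so $f^*$ factors as
\begin{equation*}
\Hom(X',-)\xto{c_*}\Phi Y\xto{\alpha}\Hom(X,-).
\end{equation*}
Since $\Phi Y$ is continuous, $f$ is a compact morphism. Hence $\cM$ is dualizable. Moreover, for $G\in\Fun^L(\cM,\Sp)$ the map $G(f)$ factors through $\Nat(\Phi Y,G),$ again by Yoneda. So if $G$ is right orthogonal to the image of $\Phi,$ then it vanishes on basic nuclear objects, and $G=0.$ It remains to show that $\Phi$ is fully faithful.

Let $g:Y\to Y'$ be trace-class in $\cN.$ This means that $g=\beta(c)$ for some $e:X\otimes Y\to\U(\cE)$ and some point $c$ of $\la Y',X\ra.$ For $W\in\cN$ define
\begin{equation*}
d:\pi_0\Nat(\Phi Y',\Phi W)\to\pi_0\Hom(Y,W),\qquad d(\eta)=\beta(\eta(c)).
\end{equation*}
Naturality of $\beta$ gives $d(\Phi h)=h\circ g$ for $h:Y'\to W.$ By \eqref{eq:interchange},
\begin{equation*}
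\Phi(d(\eta))=\eta(c)_*\circ\alpha=\eta\circ c_*\circ\alpha=\eta\circ\Phi(g).
\end{equation*}
Now let $Y=\varinjlim_nY_n$ with trace-class transition maps. Applying these two identities to all shifts of $W,$ we see that the map of towers
\begin{equation*}
\Hom(Y_n,W)\to\Nat(\Phi Y_n,\Phi W)
\end{equation*}
is a pro-isomorphism on each homotopy group. By the Milnor sequence, the map $\Hom(Y,W)\to\Nat(\Phi Y,\Phi W)$ is an isomorphism. Such objects $Y$ generate $\cN,$ so $\Phi$ is fully faithful.
\end{proof}

The following criterion is proved in \cite{Ram24} for symmetric monoidal categories and is stated in \cite[Section 1.2]{E25a} for monoidal ones. We include a proof for completeness.

\begin{prop}\label{prop:criterion}
Let $\cM$ be a presentable stable monoidal category with compact unit. Suppose that $\cM$ is generated by sequential colimits along morphisms which are both left and right trace-class. Then $\cM$ is rigid.
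\end{prop}

\begin{proof}
Let $r:\cM\to\cM\otimes\cM$ be the right adjoint of the multiplication. By symmetry it suffices to show that $r$ is continuous and right $\cM$-linear. For a lax right linear exact functor $G,$ objects $t_i$ of its source and objects $b_i\in\cM,$ put
\begin{equation*}
\delta(G)=\Cone\Big(\bigoplus_iG(t_i)\otimes b_i\to G\big(\bigoplus_it_i\otimes b_i\big)\Big).
\end{equation*}
We must show that $\delta(r)=0$ for all such families. Let $H_x$ be the right adjoint of $x\boxtimes-:\cM\to\cM\otimes\cM,$ so that $H_xr$ is the right adjoint of $x\otimes-.$ There is a cofiber sequence
\begin{equation*}
\delta(H_x)\to\delta(H_xr)\to H_x(\delta(r)),
\end{equation*}
natural in $x,$ whose first term is formed with the objects $r(t_i).$

Let $x\to x'$ be right trace-class, with data $(y,e,c).$ The mates of $c$ and $e$ factor the lax linear transformation $H_{x'}r\to H_xr$ through $y\otimes-.$ Likewise they factor $H_{x'}\to H_x$ through $\Hom(1,y\otimes-)\otimes\id_{\cM}.$ Both intermediate functors are continuous and right linear, so $x\to x'$ induces zero on the first two terms of the cofiber sequence. A composition of two right trace-class maps therefore induces zero on the third term. For a generator $x=\varinjlim_nx_n$ we get $H_x(\delta(r))=\varprojlim_nH_{x_n}(\delta(r))=0.$ The objects $x\boxtimes z$ generate $\cM\otimes\cM,$ so $\delta(r)=0.$
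\end{proof}

The last statement of this section is immediate from the definitions when $\cE$ is symmetric monoidal.

\begin{lemma}\label{lem:E2}
Suppose that $\cE$ is $\bE_2$-monoidal. If $F:\cC\to\cC'$ is trace-class over $\cE,$ then it is both right and left trace-class in the monoidal category $\Catd_{\cE}.$
\end{lemma}

\begin{proof}
Put $\cP=\Catd_{\st}$ and $\cA=\Catd_{\cE}.$ Let $u:\cA\to\cP$ be the forgetful functor and $\circledast$ the product of $\cA.$ We only use that $\circledast$ makes $\cA$ a $\cP$-algebra with unit $\cE$ and preserves colimits in each variable. The reversed product has the same properties, so it suffices to show that $F$ is right trace-class.

By \cite[Theorem 4.8.4.1]{Lur17}, right $\cE$-modules (resp. bimodules) in $\cP$ are the same as $\cP$-linear functors $\cA\to\cP$ (resp. $\cA\to\cA$) preserving geometric realizations. Consider the functor $\cD'\mapsto\cD=u(\cD'\circledast-)$ from $\cA$ to right modules. It preserves underlying categories and sends free modules to free modules, so it is an equivalence by the Barr--Beck theorem.

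A morphism $e':\cC\circledast\cD'\to\cE$ gives a bimodule map $\cC\otimes\cD\to\cE,$ namely the transformation
\begin{equation*}
\cC\otimes u(\cD'\circledast\cZ)\to\cC\circledast\cD'\circledast\cZ\xto{e'}\cZ,\qquad\cZ\in\cA.
\end{equation*}
Here the first arrow is induced by the counit $\cE\otimes u(-)\to\id.$ The resulting map
\begin{equation*}
\Map_{\cA}(\cC\circledast\cD',\cE)\to\Map_{\cE\hy\cE}(\cC\otimes\cD,\cE)
\end{equation*}
is an equivalence. Indeed, for free modules $\cC=\cE\otimes\cS$ and $\cD'=\cE\otimes\cT$ it is the identity of $\Map_{\cP}(\cS\otimes\cT,\cE),$ and both sides turn geometric realizations in either variable into limits.

Now let $(\cD,e,c)$ be trace-class data for $F.$ Then $\cD$ and $e$ come from some $\cD'$ and $e'.$ The object $c$ is a map $\Sp\to u(\cD'\circledast\cC')$ in $\cP,$ adjoint to some $c':\cE\to\cD'\circledast\cC'.$ Taking $\cZ=\cC'$ above, we get $F\cong(e'\circledast\cC')\circ(\cC\circledast c').$
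\end{proof}

\section{Dualizability and rigidity of localizing motives}\label{sec:main}

We now prove the main result.

\begin{theo}\label{th:main}
Let $\cE$ be a rigid $\bE_1$-monoidal category.
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{main1} The category $\Mot_{\cE}$ is dualizable, with dual $\Mot_{\cE^{mop}}$ and evaluation
\begin{equation*}
\Mot_{\cE}\otimes\Mot_{\cE^{mop}}\to\Sp,\qquad\U(\cC)\boxtimes\U(\cD)\mapsto K^{\cont}(\cD\otimes_{\cE}\cC).
\end{equation*}
\item\label{main2} If $\cE$ is $\bE_2$-monoidal, then the monoidal category $\Mot_{\cE}$ is rigid.
\end{enumerate}
\end{theo}

The proof goes through the following class of algebras.

\begin{defi}
Let $R\in\Alg(\cE).$ A left $R$-module is pseudo-perfect if its underlying object is compact in $\cE.$ We say that $R$ has enough pseudo-perfect modules if these generate $R\hy\Mod$ as a right $\cE$-module.
\end{defi}

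Since $R$ generates $R\hy\Mod$ over $\cE,$ it suffices that $R$ itself lie in the submodule generated by pseudo-perfect modules.

\subsection{Generators for the category of motives}

\begin{prop}\label{prop:generators}
The category $\Mot_{\cE}$ is generated by the objects $\U(\Mod\hy R),$ where $R$ has enough pseudo-perfect modules.
\end{prop}

\begin{proof}
By \ref{R3} and \ref{R2}, the objects $\U(\Mod\hy A)$ with $A\in\Alg(\cE)$ generate $\Mot_{\cE}.$ Fix such an $A.$ We first construct the sequence \eqref{eq:resolution}.

Equip the category $\Fun(\N,\cE)$ of sequences $M_0\to M_1\to\cdots$ with the Day convolution. Evaluation at $0$ is monoidal, so its right adjoint $\iota(x)=(x\to0\to0\to\cdots)$ is lax monoidal. The pullback
\begin{equation*}
A_{\bullet}=\const(A)\times_{\iota(A)}\iota(1)
\end{equation*}
is therefore an algebra in $\Fun(\N,\cE).$ Its underlying sequence is $1\to A=A=\cdots,$ and its colimit is the algebra $A.$

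Let $\cB$ be the left $\cE$-module of right $A_{\bullet}$-modules. Let $P_n\in\cB$ be the free module on a generator of degree $n,$ so that $\un{\Hom}(P_n,M)=M_n.$ The $P_n$ are compact and generate $\cB$ over $\cE,$ and
\begin{equation}\label{eq:directed}
(P_m)_n=0\ \text{ for }n<m,\qquad(P_m)_m=1.
\end{equation}

The functor $\varinjlim:\cB\to\Mod\hy A$ is $\cE$-linear. Its right adjoint $\const$ is continuous and fully faithful, with image the modules $M$ for which all maps $M_n\to M_{n+1}$ are isomorphisms. This image is the right orthogonal of the submodule $\cK$ generated by the objects $\Cone(P_{n+1}\to P_n).$ Hence $\cK$ is the kernel of $\varinjlim,$ and we have a short exact sequence $0\to\cK\to\cB\to\Mod\hy A\to0$ in $\Catd_{\cE}.$

By \ref{R2}, both $\cK$ and $\cB$ are filtered colimits of submodules $\la Z\ra\simeq\Mod\hy\un{\End}(Z),$ where $Z$ lies in the thick subcategory generated by the $P_n.$ So it suffices to show that $R=\un{\End}(Z)$ has enough pseudo-perfect modules for every such $Z.$

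Define continuous $\cE$-linear functors $\tau_n:\cB\to\cB$ and $Q_n:\cB\to\cE$ inductively. Put $\tau_0=\id$ and $Q_n(M)=(\tau_nM)_n,$ and let $\tau_{n+1}$ be the cone of the counit:
\begin{equation}\label{eq:filtration}
Q_n(M)\otimes P_n\to\tau_nM\to\tau_{n+1}M.
\end{equation}
By \eqref{eq:directed}, $\tau_nP_m$ is $P_m$ for $n\leq m$ and zero for $n>m.$ Thus $Q_n(P_m)$ is $1$ for $n=m$ and zero otherwise. It follows that every $Q_n(Z)$ is compact, and that $\tau_nZ=0$ for large $n.$

By $\cE$-linearity, the left action of $R$ on $Z$ makes each $Q_n(Z)$ a pseudo-perfect $R$-module, and it makes \eqref{eq:filtration} for $M=Z$ a sequence of left $R$-modules in $\cB.$ Apply the $\cE$-linear functor $\un{\Hom}(Z,-).$ We find that the left module $R=\un{\Hom}(Z,Z)$ is a finite iterated extension of the modules
\begin{equation*}
Q_n(Z)\otimes\un{\Hom}(Z,P_n),
\end{equation*}
with $R$ acting on the first factor. These lie in the right $\cE$-submodule generated by pseudo-perfect modules, as required.
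\end{proof}

\subsection{Trace-class approximation of algebras}

We use the adjunction $j:\cE\rightleftarrows\cV:q$ of Lemma \ref{lem:monoidal}. The forgetful functor $\Alg(\cV)\to\cV$ is a conservative right adjoint which preserves filtered colimits, so $\Alg(\cV)$ is compactly generated. Its compact objects are smooth, by the argument of \cite[Proposition 2.14]{TV07}. We need this in the following form.

\begin{lemma}\label{lem:smooth}
Let $B,S\in\Alg(\cV),$ with $B$ compact. If a $B\hy S$-bimodule $M$ is compact as a right $S$-module, then it is compact as a bimodule.
\end{lemma}

\begin{proof}
The bimodule $\Omega=\Fiber(B\otimes B\to B)$ corepresents the functor which sends a $B\hy B$-bimodule $N$ to the space of algebra sections of the trivial square-zero extension $B\oplus N\to B$ \cite[Theorem 7.3.5.1]{Lur17}. This functor preserves filtered colimits, since $B$ is compact. So $\Omega$ is a compact bimodule, and hence so is $B.$ Thus $B$ lies in the thick subcategory generated by the bimodules $B\otimes y\otimes B$ with $y\in\cV^{\omega}.$

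Applying $-\otimes_BM,$ we see that $M$ lies in the thick subcategory generated by the bimodules $B\otimes y\otimes M.$ These are compact. Indeed, $\cV^{\omega}$ is closed under tensor products, so $y\otimes M$ is a compact right $S$-module.
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{prop:key}
Suppose that $R\in\Alg(\cE)$ has enough pseudo-perfect modules. Then $R\cong\varinjlim_{i\in I}A_i$ for a directed system of algebras with the following property: for every $i$ there is $k\geq i$ such that the extension of scalars $\Mod\hy A_i\to\Mod\hy A_k$ is trace-class over $\cE.$
\end{prop}

\begin{proof}
Write $jR=\varinjlim_{i\in I}B_i,$ with $I$ directed and $B_i$ compact in $\Alg(\cV).$ Put $A_i=qB_i$ and $A_{\infty}=R.$ Then $R=\varinjlim_iA_i.$ Fix $i,$ and put $B=B_i$ and $A=A_i.$

The counits $jA_k\to B_k$ induce an isomorphism on colimits, because $j$ is fully faithful. Since $B$ is compact, for some $k_0\geq i$ the transition map $B\to B_{k_0}$ lifts to $jA_{k_0}.$ By composition we get algebra maps
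\begin{equation*}
s_k:B\to jA_k,\qquad k_0\leq k\leq\infty,
\end{equation*}
and $q(s_k)$ is the transition map $A\to A_k.$

\emph{The pairing.} Let $\cL$ be the category of left $B$-modules in $\cV.$ It is compactly generated, and it is a right $\cE$-module via $j.$ As $qj\cong\id,$ the functor $q:\cL\to A\hy\Mod$ is $\cE$-linear. Let $\cD\subset\cL$ be the $\cE$-submodule generated by the compact objects $N\in\cL$ for which $qN$ is pseudo-perfect. By \ref{R2}, $\cD$ is dualizable and its inclusion is strongly continuous. The $\cE\hy\cE$-linear functor
\begin{equation*}
e:(\Mod\hy A)\otimes\cD\to\cE,\qquad M\boxtimes N\mapsto M\otimes_AqN,
\end{equation*}
sends the compact generators $A\boxtimes N$ to the compact objects $qN.$ So it is strongly continuous, by \ref{R2} for bimodules.

\emph{The compact object.} The category $\cL\otimes_{\cE}\Mod\hy A_k$ is the category of $B\hy jA_k$-bimodules in $\cV.$ Let $c_k$ be the bimodule $jA_k,$ with $B$ acting through $s_k.$ It is compact by Lemma \ref{lem:smooth}, and $c_k=c_{k_0}\otimes_{A_{k_0}}A_k.$ By \ref{R3} we have a short exact sequence
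\begin{equation*}
0\to\cD\otimes_{\cE}\Mod\hy A_k\to\cL\otimes_{\cE}\Mod\hy A_k\to(\cL/\cD)\otimes_{\cE}\Mod\hy A_k\to0.
\end{equation*}
Denote by $\bar c_k$ the image of $c_k$ in the last term. If $\bar c_k=0,$ then $c_k$ is a compact object of the first term, and the functor associated with $(\cD,e,c_k)$ in Definition \ref{def:trace} is
\begin{equation*}
M\mapsto M\otimes_Aq(c_k)=M\otimes_AA_k.
\end{equation*}
So it remains to find $k\in I$ with $\bar c_k=0.$

\emph{Vanishing for $k=\infty.$} Consider the continuous $\cE$-linear functor
\begin{equation*}
\rho=s_{\infty}^*\circ j:R\hy\Mod\to\cL.
\end{equation*}
If $N$ is pseudo-perfect, then $jN$ is compact in $\cV.$ Hence $\rho N$ is compact in $\cL,$ by Lemma \ref{lem:smooth} with $S=1.$ Also $q\rho N$ has the same underlying object as $N,$ so $\rho N\in\cD.$ By the assumption on $R,$ the functor $\rho$ takes all its values in $\cD.$ Now $c_{\infty}$ is the image under $\rho\otimes\id$ of the diagonal bimodule $R\in(R\hy\Mod)\otimes_{\cE}(\Mod\hy R).$ Therefore $\bar c_{\infty}=0.$

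\emph{Vanishing at a finite stage.} In the category of right $A_{k_0}$-modules in $\cL/\cD,$ the object $\bar c_{k_0}$ is compact and $\varinjlim_k\bar c_k=\bar c_{\infty}=0.$ So the map $\bar c_{k_0}\to\bar c_k$ is null for some $k\in I.$ This map is adjoint to the identity of the $A_k$-module $\bar c_k=\bar c_{k_0}\otimes_{A_{k_0}}A_k.$ Hence $\bar c_k=0.$
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

We claim that $\Mot_{\cE}$ is generated by the objects
\begin{equation}\label{eq:generators}
\varinjlim_{n\in\N}\U(\cC_n),\qquad\text{with all }\cC_n\to\cC_{n+1}\text{ trace-class over }\cE.
\end{equation}
By Proposition \ref{prop:generators} it suffices to generate $\U(\Mod\hy R),$ where $R$ has enough pseudo-perfect modules. Take the system $(A_i)_{i\in I}$ of Proposition \ref{prop:key}, and for each $i$ choose $k(i)\geq i$ as there. Consider the countable directed subsets $J\subset I$ which are stable under $i\mapsto k(i).$ Every countable subset of $I$ is contained in such a $J,$ so they form a directed family with union $I.$ Thus
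\begin{equation*}
\U(\Mod\hy R)\cong\varinjlim_J\ \varinjlim_{i\in J}\U(\Mod\hy A_i).
\end{equation*}
Each $J$ contains a cofinal sequence with $i_{n+1}\geq k(i_n),$ so each inner colimit has the form \eqref{eq:generators}. This proves the claim.

The objects \eqref{eq:generators} are basic nuclear, and the claim applies equally to $\cE^{mop}.$ Hence Proposition \ref{prop:duality} applies. Since $\Hom(1,\U(\cD)\otimes_{\cE}\U(\cC))\cong K^{\cont}(\cD\otimes_{\cE}\cC),$ this proves \ref{main1}.

Now suppose that $\cE$ is $\bE_2$-monoidal. The functor $\U$ is monoidal, so by Lemma \ref{lem:E2} the transition maps in \eqref{eq:generators} are both left and right trace-class in $\Mot_{\cE}.$ The unit $\U(\cE)$ is compact. Proposition \ref{prop:criterion} gives \ref{main2}. \qed

\end{document}
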